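\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ap}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}

\title{A short proof of hypocoercivity in total variation\\
  for linear kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
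  Ca\~nizo, Cao, Evans and Yolda\c{s} proved that solutions of the
  linear relaxation and linear Boltzmann equations approach
  equilibrium in (weighted) total variation, exponentially on the
  torus or under strong confinement, and algebraically under weak
  confinement. We obtain all these results from one short argument,
  with constructive constants and better algebraic rates. The
  minorisation condition comes from the volume bound for Lipschitz
  maps, used once for a collision and once for a flight between
  collisions. The geometric and subgeometric forms of Harris's Theorem
  both come from the monotonicity of a single norm, whose weight grows
  with time.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of
the three convergence theorems of Ca\~nizo, Cao, Evans and Yolda\c{s}
\cite{CCEY}. They concern the equation
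\begin{equation}
  \label{eq:main}
  \partial_t f + v \cdot \nabla_x f - \nabla \Phi(x) \cdot \nabla_v f
  = \LL f,
\end{equation}
in which $v \in \R^d$ and $\LL$ describes collisions with a background
at equilibrium. Either $x$ lies in the unit torus $\T^d$ and
$\Phi = 0$, or $x \in \R^d$ and $\Phi$ is a $C^2$ potential which is
bounded below.

Collisions act only on the velocity, so relaxation in $x$ has to be
produced by their interplay with transport. In Hilbert spaces this is
quantified by the theory of hypocoercivity \cite{V09}, which was
applied to \eqref{eq:main} in \cite{H06, MN06, DMS15}. The results of
\cite{CCEY} hold in total variation, and so they allow Dirac masses
and slowly decaying tails in the initial data.

\medskip

Two operators are considered. With
$\M(v) := (2\pi)^{-d/2} e^{-|v|^2/2}$, the \emph{linear relaxation}
(or linear BGK) operator is
\begin{equation}
  \label{eq:BGK}
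  \LL f = \M(v) \int_{\R^d} f(x,w) \dd w - f,
\end{equation}
and the \emph{linear Boltzmann} operator is
\begin{gather}
  \label{eq:LB}
  \LL f = \int_{\R^d} \int_{\Sph}
  B \, \big( f(v') \M(v_*') - f(v) \M(v_*) \big) \dd\sigma \dd v_*,
  \\ \nonumber
  v' = \frac{v+v_*}{2} + \frac{|v-v_*|}{2} \sigma,
  \quad v_*' = v + v_* - v',
  \quad B = |v-v_*|^\gamma \,
  b\Big( \sigma \cdot \frac{v-v_*}{|v-v_*|} \Big).
\end{gather}
As in \cite{CCEY}, we suppose that $\gamma \geq 0$, that $b$ is
integrable in $\sigma$, and that $b \geq C_b > 0$. For the operator
\eqref{eq:BGK} we set $\gamma := 0$.

Adding a constant to $\Phi$ does not affect the equation, so we take
$\Phi \geq 0$. For a signed measure $g$ and a weight $W \geq 0$ we
write
\[
  \|g\|_W := \int W \dd|g|, \quad \|g\|_{\TV} := \int \dd|g|, \quad
  H := 1 + \frac{|v|^2}{2} + \Phi(x), \quad
  \ap{x} := \sqrt{1+|x|^2}.
\]
On the whole space, the strength of the confinement is measured by the
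exponent $p > 0$ in the condition
\begin{equation}
  \label{eq:conf}
  x \cdot \nabla\Phi(x) \geq \gamma_1 \ap{x}^p + \gamma_2 \Phi(x) - A,
  \qquad x \in \R^d,
\end{equation}
where $\gamma_1, \gamma_2, A > 0$. Integrating it along rays gives
$\Phi(x) \geq \gamma_1 (|x|^p - 1)/p - A \log|x|$ for $|x| \geq 1$,
whence
\begin{equation}
  \label{eq:growth}
  \ap{x}^p \leq C (1 + \Phi(x)).
\end{equation}
Thus in both geometries there is a probability measure $\mu$
proportional to $e^{-H} \dd x \dd v$, and on the whole space
$\int (H + |x|^2) \dd\mu < \infty$.

In the following statements $f_t$ is the solution of \eqref{eq:main}
starting from a probability measure $f_0$ (see Section
\ref{sec:kinetic}). The constants $C, \lambda > 0$ do not depend on
$f_0$ or on $t \geq 0$, and can be computed from the proofs.

\begin{thm}[Exponential convergence on the torus]
  \label{thm:torus}
  On the torus, $\mu$ is the only stationary probability measure, and
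  \[ \|f_t - \mu\|_W \leq C e^{-\lambda t} \|f_0 - \mu\|_W, \]
  with $W = 1$ for the operator \eqref{eq:BGK} and $W = 1 + |v|^2$ for
  the operator \eqref{eq:LB}.
\end{thm}

\begin{thm}[Exponential convergence with a confining potential]
  \label{thm:confining}
  Let \eqref{eq:conf} hold with $p = \gamma + 2$. For either operator,
  $\mu$ is the only stationary probability measure, and
  \[
    \|f_t - \mu\|_{H+|x|^2}
    \leq C e^{-\lambda t} \|f_0 - \mu\|_{H+|x|^2}.
  \]
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{CCEY}. For weaker potentials
the same argument gives more than was stated there.

\begin{thm}[Subgeometric convergence with a weak potential]
  \label{thm:weak}
  In each of the following cases $\mu$ is the only stationary
  probability measure.
  \begin{enumerate}
  \item[(i)] For the operator \eqref{eq:BGK}, if \eqref{eq:conf} holds
    with $p = 2\beta$ and $0 < \beta < 1$, then
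    \[
      \|f_t - \mu\|_{\TV}
      \leq C (1+t)^{-\frac{1}{1-\beta}} \, \|f_0 - \mu\|_{H+|x|^2}.
    \]
  \item[(ii)] For either operator, if \eqref{eq:conf} holds with
    $p = 1 + \beta$ and $0 < \beta < 1 + \gamma$, then
    \[
      \|f_t - \mu\|_{\TV}
      \leq C (1+t)^{-\frac{(1+\beta)(1+\gamma)}{1+\gamma-\beta}} \,
      \|f_0 - \mu\|_{H}.
    \]
  \end{enumerate}
\end{thm}

Theorem 1.3 of \cite{CCEY} bounds $\|f_t - \mu\|_{\TV}$ by
$\|f_0 - \mu\|_{\TV}$ and by $C (1+t)^{-k} \int W \dd f_0$. It has
$k = \beta/(1-\beta)$ and $W = H + |x|^2$ in case (i). In case (ii) it
has $k = \beta$ and $W = H + |x|$, for any $\beta > 0$, under an
additional upper bound on $\Phi$. The first bound is true for every
Markov semigroup. The second follows from Theorem \ref{thm:weak},
since the exponents above are larger than $k$ and
$\|f_0 - \mu\|_W \leq (1 + \int W \dd\mu) \int W \dd f_0$. The
remaining range $\beta \geq 1 + \gamma$ of case (ii) is covered by
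Theorem \ref{thm:confining}, because then $|x|^2 \leq CH$ by
\eqref{eq:growth}.

\medskip

We keep the general strategy of \cite{CCEY}, which is to verify the
Lyapunov and minorisation conditions of Harris's Theorem \cite{H56,
  MT93}, the latter by means of two collisions separated by a short,
fast flight. That proof is reviewed in \cite{Y23}, and its lower
bounds are used in recent work \cite{EP26}. For the operator
\eqref{eq:BGK}, related arguments had been given for the Andersen
thermostat \cite{EL08} and for randomized Hamiltonian Monte Carlo
\cite{BS17}. We simplify each of the three parts of the proof.

\emph{Minorisation.} In \cite{CCEY} this takes eleven lemmas, which
rely on the Carleman representation, a quantitative implicit function
theorem and a bound on the Jacobian of the flow. We use none of these.
To bound the image of Lebesgue measure from below, it suffices to know
that the map is Lipschitz and to know some of its range (Lemma
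\ref{lem:Lip}). Both facts take a few lines for a collision, and a few
lines for a flight. By aiming the flight at a distant ball, we need
only collisions which increase the speed, and one proof serves both
operators and both geometries. Lipschitz bounds and degree theory were
combined in a similar way by Durmus, Moulines and Saksman \cite{DMS17}
for discretised Hamiltonian dynamics. Studying a collision at fixed
$\sigma$ is classical; see for instance \cite{ADVW}.

\emph{Lyapunov condition.} On the functions $v$ and $|v|^2$ the two
operators act by the same explicit formula, which is the classical
momentum transfer identity. This reduces the five drift computations
of \cite{CCEY} to one moment bound and one family of functions. The
family is modelled on the functions used there, whose cross term
$x \cdot v$ comes from \cite{MSH02}.

\emph{Harris's Theorem.} Three abstract theorems are used in
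\cite{CCEY}, two of them quoted from \cite{HM11} and \cite{DFG09,
  H10}. The simplest proofs we know of are those of Ca\~nizo and
Mischler \cite{CM23}, who reach subgeometric rates by interpolation.
Here both rates are read off from one nonincreasing quantity. It
combines the shift of the weight by a constant, from \cite{HM11,
  CM23}, with the time-dependent weights of \cite{DFMS04}. The
abstract rates are not new, and the gain of one power of $t$ in
Theorem \ref{thm:weak} could also be drawn from these works. The
further gain in case (ii) is due to the choice of Lyapunov function.

No result from the papers above is assumed. We use only textbook
facts, recalled where they are needed: the weak form of \eqref{eq:LB},
the volume bound for Lipschitz maps, the theorems of Brouwer and
Liouville, and Dynkin's formula.

Section \ref{sec:Harris} proves Harris's Theorem, Section
\ref{sec:operators} establishes two properties of the collision
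operators, and Section \ref{sec:kinetic} deduces the three theorems.

\section{Harris's Theorem}
\label{sec:Harris}

Let $\PP$ be the operator on finite signed measures defined by a
Markov kernel, and let $\PP^* W(z) := \int W \dd(\PP\delta_z)$. Since
$|\PP g| \leq \PP|g|$, we have $\|\PP g\|_W \leq \|g\|_{\PP^* W}$ for
every $W \geq 0$. We make two assumptions.

\begin{hyp}[Lyapunov condition]
  \label{hyp:Lyap}
  There are a measurable function $Y \geq 1$ and constants
  $a, c \in (0,1]$, $K \geq 1$ with $\PP^* Y \leq Y - 2c Y^a + K$.
\end{hyp}

\begin{hyp}[Minorisation condition]
  \label{hyp:minor}
  Let $R := 2 (2K/c)^{1/a}$. There are $\alpha > 0$ and a probability
  measure $\nu$ with $\PP\delta_z \geq \alpha\nu$ for all $z$ in
  $\CC := \{Y \leq R\}$.
\end{hyp}

Let $F_t$ be the flow of the equation $\dot y = y^a$ on $(0,\infty)$,
that is,
\[
  F_t(y) = e^t y \quad (a = 1), \qquad
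  F_t(y) = \big( y^{1-a} + (1-a) t \big)^{\frac{1}{1-a}} \quad (a < 1).
\]
For $t \geq 0$ its derivative in $y$ is $F_t'(y) = (F_t(y)/y)^a$,
which is positive and nonincreasing. Hence $F_t$ is increasing and
concave. If $y \geq 1$ and $t \leq 1$ then $F_t(y) \leq e y$, and so
the differential equation gives $F_t(y) \leq y + 3 t y^a$.

\begin{thm}[Harris's Theorem]
  \label{thm:Harris}
  Assume Hypotheses \ref{hyp:Lyap} and \ref{hyp:minor}, and set
  \[
    N := \max\{R, K/\alpha\}, \qquad
    \epsilon := \frac{c}{3(1+K+N)}, \qquad
    W_n := F_{\epsilon n}(Y+N).
  \]
  If $g$ has total mass zero and $\|g\|_Y < \infty$, then
  $\|\PP^n g\|_{W_n}$ is nonincreasing in $n$. In particular,
  \begin{align*}
    \|\PP^n g\|_Y &\leq (1+N) \, e^{-\epsilon n} \|g\|_Y
    && \text{if } a = 1,
    \\
    \|\PP^n g\|_{\TV}
    &\leq (1+N) \big( 1 + (1-a)\epsilon n \big)^{-\frac{1}{1-a}} \|g\|_Y
    && \text{if } a < 1.
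  \end{align*}
\end{thm}

\begin{proof}
  Let $\chi$ equal $1$ on $\CC$ and $-1$ elsewhere. The measure
  $\PP\delta_z - \alpha \one_\CC(z) \nu$ is nonnegative, with mass
  $1 - \alpha \one_\CC(z)$. Since $g(\CC) = -g(\CC^c)$, it follows that
  \[
    \|\PP g\|_{\TV}
    \leq \int (1 - \alpha \one_\CC) \dd|g| + \alpha |g(\CC)|
    \leq \int (1 - \alpha\chi) \dd|g|.
  \]
  If $W$ is bounded below by a constant $\ell \geq 0$, then splitting
  $W = (W - \ell) + \ell$ gives
  \begin{equation}
    \label{eq:cancel}
    \|\PP g\|_W \leq \int (\PP^* W - \alpha \ell \chi) \dd|g|.
  \end{equation}

  Now $\PP^* Y + N \leq (1+K+N) Y$, so the choice of $\epsilon$ yields
  \[
    F_\epsilon(\PP^* Y + N) \leq \PP^* Y + N + c Y^a
    \leq Y + N + (K - c Y^a).
  \]
  Write $F := F_{\epsilon n}$ and $r := F'(N)$. By Jensen's
  inequality, and because $F$ lies below its tangent at $Y+N$,
  \[
    \PP^* W_{n+1} \leq F\big( F_\epsilon(\PP^* Y + N) \big)
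    \leq W_n + F'(Y+N) \, (K - c Y^a).
  \]
  We have $F'(Y+N) \leq r$ everywhere. Outside $\CC$ we also have
  $Y/(Y+N) \geq R/(2N)$, and so
  \[
    c F'(Y+N) Y^a = c \Big( \frac{F(Y+N) \, Y}{Y+N} \Big)^a
    \geq c \Big( \frac{F(N) R}{2N} \Big)^a = 2Kr.
  \]
  Therefore $\PP^* W_{n+1} \leq W_n + K r \chi$. Since
  $Kr/\alpha \leq N r \leq F(N) \leq W_{n+1}$, we may take
  $\ell = Kr/\alpha$ in \eqref{eq:cancel}, and we find
  $\|\PP g\|_{W_{n+1}} \leq \|g\|_{W_n}$. Applied to $\PP^n g$, this is
  the monotonicity. The two rates follow from $W_0 \leq (1+N) Y$ and
  $W_n \geq F_{\epsilon n}(Y) \geq F_{\epsilon n}(1)$.
\end{proof}

\section{The linear relaxation and linear Boltzmann operators}
\label{sec:operators}

Both operators make the velocity jump from $v$ to $w$ at a rate
$k_v(\mathrm{d}w)$. For \eqref{eq:BGK} this is $\M(w) \dd w$. For
\eqref{eq:LB}, the usual exchange of pre- and post-collisional
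variables gives
\[
  \int \varphi \dd k_v
  = \int_{\Sph} \int_{\R^d} B \, \M(v_*) \, \varphi(v') \dd v_* \dd\sigma.
\]
The collision frequency $\kappa(v) := k_v(\R^d)$ is continuous. On
measures and on test functions, respectively, we have
\[
  \LL = \LL^+ - \kappa, \quad
  \LL^+ \delta_{(x,v)} = \delta_x \otimes k_v, \qquad
  \LL^* \varphi(v) = \int \big( \varphi(w) - \varphi(v) \big) \,
  k_v(\mathrm{d}w).
\]
All our lower bounds rest on the following observation.

\begin{lem}
  \label{lem:Lip}
  If $D \subset \R^d$ is compact and $\Gamma \colon D \to \R^d$ is
  $L$-Lipschitz, then
  \[
    \int_D \varphi(\Gamma(y)) \dd y
    \geq L^{-d} \int_{\Gamma(D)} \varphi(w) \dd w
    \qquad \text{for all Borel } \varphi \geq 0.
  \]
\end{lem}

\begin{proof}
  It suffices to take $\varphi = \one_E$. The set $E \cap \Gamma(D)$
  is the image of $\Gamma^{-1}(E)$. The map $\Gamma$ multiplies
  diameters by at most $L$, so it multiplies $d$-dimensional Hausdorff
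  measure, which is Lebesgue measure, by at most $L^d$ \cite[Chapter
  2]{EG}.
\end{proof}

\begin{lem}[Lower bound for a collision]
  \label{lem:collision}
  For every $R \geq 1$ there is $c_R > 0$ such that
  \[
    k_v(\mathrm{d}w) \geq c_R \, \one_{\{|w| \leq R, \ |w-v| \geq 1\}} \dd w
    \qquad \text{whenever } |v| \leq R.
  \]
\end{lem}

\begin{proof}
  This is clear for \eqref{eq:BGK}. For \eqref{eq:LB}, fix $v$ and
  $\sigma$, and consider the $1$-Lipschitz map
  $\Gamma \colon v_* \mapsto v'$ on
  $D := \{1 \leq |v_* - v| \leq 4R\}$. Suppose that $h := w - v$
  satisfies $1 \leq |h| \leq 2R$ and $h \cdot \sigma \geq |h|/2$. Put
  \[
    r := \frac{|h|^2}{h \cdot \sigma} \in [1, 4R], \qquad
    v_* := v + 2h - r\sigma.
  \]
  Expanding the square gives $|v_* - v| = r$, so $v_* \in D$ and
  $\Gamma(v_*) = w$. On $D$ we have
  $B \M(v_*) \geq c := C_b \min_{|u| \leq 5R} \M(u)$. By Lemma
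  \ref{lem:Lip}, for $\varphi \geq 0$,
  \[
    \int_{\R^d} B \, \M(v_*) \, \varphi(v') \dd v_*
    \geq c \int_{1 \leq |h| \leq 2R}
    \one_{\{h \cdot \sigma \geq |h|/2\}} \, \varphi(v+h) \dd h.
  \]
  Now integrate in $\sigma$. The measure of the cap
  $\{\sigma : h \cdot \sigma \geq |h|/2\}$ is positive and does not
  depend on $h$.
\end{proof}

\begin{lem}[Moments]
  \label{lem:moments}
  There are $c_0, C > 0$ such that
  \[
    |\LL^* v| \leq C \ap{v}^{\gamma+1}, \qquad
    \LL^* |v|^2 \leq C - c_0 \ap{v}^{\gamma+2}.
  \]
  For the operator \eqref{eq:BGK}, $\LL^* v = -v$.
\end{lem}

\begin{proof}
  Write $u := v - v_*$. We claim that there is $m > 0$ such that, for
  $\varphi(v) = v$ and for $\varphi(v) = |v|^2$,
  \begin{equation}
    \label{eq:swap}
    \LL^* \varphi(v) = m \int_{\R^d} |u|^\gamma
    \big( \varphi(v_*) - \varphi(v) \big) \M(v_*) \dd v_*.
  \end{equation}
  For \eqref{eq:BGK} this is the definition, with $m = 1$. For
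  \eqref{eq:LB} we have $v' - v = (|u|\sigma - u)/2$, so symmetry
  about the axis $u$ gives
  \[
    \int_{\Sph} B \, (v' - v) \dd\sigma = m |u|^\gamma (v_* - v), \qquad
    m := \frac12 \int_{\Sph} b(\sigma_1) (1 - \sigma_1) \dd\sigma > 0.
  \]
  Moreover $|v'|^2 - |v|^2 = (v + v_*) \cdot (v' - v)$, since $v$ and
  $v'$ are equidistant from $(v+v_*)/2$. This proves \eqref{eq:swap},
  and with it the assertions on $\LL^* v$. Finally, by Young's
  inequality,
  \[
    |u|^\gamma (|v_*|^2 - |v|^2)
    \leq |u|^\gamma \big( 2|v_*|^2 - \tfrac12 |u|^2 \big)
    \leq C |v_*|^{\gamma+2} - \tfrac14 |u|^{\gamma+2},
  \]
  and $\int |u|^{\gamma+2} \M(v_*) \dd v_* \geq |v|^{\gamma+2}$ by
  Jensen's inequality.
\end{proof}

\section{The kinetic equations}
\label{sec:kinetic}

We first recall how \eqref{eq:main} is solved; this standard material
is taken for granted in \cite{CCEY}. For $z = (x,v)$, let $X_t(z)$
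solve $\ddot X = -\nabla\Phi(X)$ with $X_0 = x$, $\dot X_0 = v$.
Conservation of $H$ bounds the speed, so the flow is global. Transport
without collisions is described by
\[
  S_t \delta_z := \exp\Big( -\int_0^t \kappa(\dot X_s(z)) \dd s \Big) \,
  \delta_{(X_t(z), \dot X_t(z))},
\]
and a \emph{solution} is a family of probability measures satisfying
Duhamel's formula $f_t = S_t f_0 + \int_0^t S_{t-s} \LL^+ f_s \dd s$.
Iterating the formula gives $f_t \geq \PP_t f_0$, where
\begin{equation}
  \label{eq:series}
  \PP_t := S_t + \sum_{n \geq 1} \int_{0 < t_1 < \dots < t_n < t}
  S_{t - t_n} \LL^+ \cdots S_{t_2 - t_1} \LL^+ S_{t_1}
  \dd t_1 \cdots \dd t_n.
\end{equation}
This is the transition semigroup of a particle $Z_t$ which follows the
flow and whose velocity jumps at rate $k_v$. Its generator is
\[ \UU := v \cdot \nabla_x - \nabla\Phi \cdot \nabla_v + \LL^*. \]
Up to the first time $T_n$ at which $H(Z_t) > n$, the speed and the
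jump rate are bounded. So for any $C^1$ function $W \geq 0$ of at most
quadratic growth in $v$, locally uniformly in $x$, we have Dynkin's
formula \cite{D84}
\[
  \mathbb{E}_z W(Z_{t \wedge T_n})
  = W(z) + \mathbb{E}_z \int_0^{t \wedge T_n} \UU W(Z_s) \dd s.
\]
Since $\UU H = \frac12 \LL^* |v|^2 \leq C$, the choice $W = H$ gives
$\mathbb{P}_z(T_n \leq t) \leq (H(z) + Ct)/n \to 0$. Hence $\PP_t$
preserves mass, and $f_t = \PP_t f_0$ is the unique solution. Fatou's
lemma also shows that, for a constant $K \geq 0$ and a function
$h \geq 0$,
\begin{equation}
  \label{eq:Dynkin}
  \UU W \leq K - h \quad \Longrightarrow \quad
  \PP_t^* W + \int_0^t \PP_s^* h \dd s \leq W + Kt.
\end{equation}
The flow preserves $\mu$ by Liouville's theorem, and $\LL\mu = 0$. So
$\frac{\mathrm{d}}{\mathrm{d}s} S_s \mu = -S_s(\kappa\mu) = -S_s \LL^+
\mu$, and integrating in $s$ shows that $\mu$ is a stationary
solution.

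\medskip

The next three lemmas are common to all the theorems. In the first, a
particle at $x$ is aimed at a point $y$ as if there were no force.

\begin{lem}[A short flight]
  \label{lem:flight}
  Let $\Phi \in C^2(\R^d)$ be nonnegative and let $\rho > 0$. Let $D$
  and $D'$ be the closed balls of radii $1$ and $1/2$ about a point of
  norm $2\rho + 2$. There is $\tau \in (0,1/2]$ such that, for
  $|x| \leq \rho$ and $0 < s \leq \tau$, the map
  \[ \Gamma(y) := X_s\Big( x, \frac{y-x}{s} \Big) \]
  is $2$-Lipschitz on $D$ and satisfies $\Gamma(D) \supseteq D'$.
\end{lem}

\begin{proof}
  Choose $\tau$ so that $|\nabla\Phi|$ and $\|\nabla^2\Phi\|$ are at
  most $\tau^{-2}$ on the ball of radius $2\rho + 4$ about the origin.
  For $y \in D$, the trajectory $\xi_y(t) := X_t(x, (y-x)/s)$
  satisfies
  \[
    \xi_y(t) = x + \frac{t}{s}(y - x)
    - \int_0^t (t-r) \nabla\Phi(\xi_y(r)) \dd r, \qquad 0 \leq t \leq s.
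  \]
  The segment from $x$ to $y$ stays within distance $2\rho + 3$ of the
  origin, and the integral has norm at most $1/2$ as long as $\xi_y$
  remains in the ball. So $\xi_y$ never leaves the ball, and
  $|\Gamma(y) - y| \leq 1/2$. For $x' \in D'$, the map
  $y \mapsto x' + y - \Gamma(y)$ therefore sends $D$ continuously into
  itself. By Brouwer's theorem it has a fixed point, at which
  $\Gamma(y) = x'$. Subtracting the equations for $y, y' \in D$ gives
  \[
    \sup_{[0,s]} |\xi_y - \xi_{y'}|
    \leq |y - y'| + \frac12 \sup_{[0,s]} |\xi_y - \xi_{y'}|,
  \]
  which is the Lipschitz bound.
\end{proof}

\begin{lem}[Minorisation condition]
  \label{lem:Doeblin}
  For every compact set $\CC$ in phase space there are $\alpha > 0$
  and a probability measure $\nu$ such that
  $\PP_1 \delta_z \geq \alpha\nu$ for all $z \in \CC$.
\end{lem}

\begin{proof}
  The particle on the torus is the projection of the particle on
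  $\R^d$ with $\Phi = 0$, so we may work on $\R^d$. Choose $\rho$ to
  bound the position and the velocity, up to time $1$, along the flow
  starting in $\CC$. Take $D, D', \tau$ from Lemma \ref{lem:flight}.
  In \eqref{eq:series} we keep only paths with two collisions, at
  times $t - s$ and $t$:
  \begin{equation}
    \label{eq:two}
    \PP_1 \delta_z \geq \int_{1/2}^1 \int_{\tau/2}^{\tau}
    S_{1-t} \LL^+ S_s \LL^+ S_{t-s} \delta_z \dd s \dd t.
  \end{equation}
  The constants $c_1, c_2 > 0$ below do not depend on $z$, $s$ or $t$.
  They absorb the damping in $S$, which is bounded below because all
  the speeds involved are bounded.

  Let $(x,v)$ be the state just before the first collision, so that
  $|x|, |v| \leq \rho$. For $y \in D$, the velocity $w = (y-x)/s$
  satisfies $\rho + 1 \leq |w| \leq 6(\rho+1)/\tau$. In particular
  $|w - v| \geq 1$, and since $\mathrm{d}w = s^{-d} \dd y$, Lemma
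  \ref{lem:collision} gives
  \[
    \LL^+ S_{t-s} \delta_z \geq c_1 \int_D \delta_{(x, (y-x)/s)} \dd y.
  \]
  By conservation of $H$, the speed in the ensuing flight is at most
  some $\rho'$ depending only on $\rho$, $\tau$ and $\Phi$. Let
  $U := \{\rho' + 1 \leq |w| \leq \rho' + 2\}$. Using Lemma
  \ref{lem:collision} again, and then Lemmas \ref{lem:Lip} and
  \ref{lem:flight}, we obtain
  \[
    \LL^+ S_s \LL^+ S_{t-s} \delta_z
    \geq c_2 \Big( \int_D \delta_{\Gamma(y)} \dd y \Big) \otimes \one_U
    \geq 2^{-d} c_2 \, \one_{D' \times U}.
  \]
  By \eqref{eq:two},
  $\PP_1 \delta_z \geq 2^{-d-1} c_2 \tau \int_{1/2}^1 S_{1-t} \one_{D'
    \times U} \dd t$. The right-hand side is a nonzero measure
  independent of $z$, which we write as $\alpha\nu$.
\end{proof}

\begin{lem}
  \label{lem:decay}
  Let $V \geq 1$ be a $C^1$ function with compact sublevel sets and at
  most quadratic growth in $v$, locally uniformly in $x$. Suppose that
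  $\UU V \leq K - c V^a$ with $c, K > 0$ and $0 < a \leq 1$. Then, for
  all $g$ of total mass zero,
  \begin{align*}
    \|\PP_t g\|_V &\leq C e^{-\lambda t} \|g\|_V && \text{if } a = 1,
    \\
    \|\PP_t g\|_{\TV} &\leq C (1+t)^{-\frac{1}{1-a}} \|g\|_V
    && \text{if } a < 1,
  \end{align*}
  and $\mu$ is the only stationary probability measure.
\end{lem}

\begin{proof}
  We may assume $c \leq 1 \leq K$. By concavity,
  $\UU(V^a) \leq a V^{a-1} \UU V \leq K$, so \eqref{eq:Dynkin} gives
  $\PP_1^* V^a \leq \PP_s^* V^a + K$ for $0 \leq s \leq 1$. Insert
  this in \eqref{eq:Dynkin} with $W = V$, $h = cV^a$ and $t = 1$. The
  function $Y := V + c V^a$, which lies between $V$ and $2V$, then
  satisfies
  \[ \PP_1^* Y \leq V + 2K \leq Y - \frac{c}{2} Y^a + 2K. \]
  This is Hypothesis \ref{hyp:Lyap}, and Lemma \ref{lem:Doeblin}
  provides Hypothesis \ref{hyp:minor}. Theorem \ref{thm:Harris} gives
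  the estimates at integer times. They extend to all times because,
  for $s \leq 1$, the operator $\PP_s$ has norm at most $1$ in
  $\|\cdot\|_{\TV}$ and at most $1+K$ in $\|\cdot\|_V$. If $\mu'$ is
  any stationary probability measure and $E$ is a Borel set, then by
  dominated convergence
  \[
    \mu'(E) - \mu(E)
    = \iint \PP_t(\delta_{z'} - \delta_z)(E) \dd\mu'(z') \dd\mu(z)
    \longrightarrow 0 \qquad \text{as } t \to \infty. \qedhere
  \]
\end{proof}

It remains to choose $V$. From now on $g := f_0 - \mu$, so that
$\PP_t g = f_t - \mu$.

\subsection{On the torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
  By Lemma \ref{lem:moments}, Lemma \ref{lem:decay} applies to
  $V = H = 1 + |v|^2/2$ with $a = 1$. This gives uniqueness, and the
  estimate with weight $1 + |v|^2$, for both operators. To remove the
  weight for \eqref{eq:BGK}, split \eqref{eq:series} at the first
  collision:
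  \[ \PP_t g = S_t g + \int_0^t \PP_{t-s} \LL^+ S_s g \dd s. \]
  Here $S_s$ is free transport multiplied by $e^{-s}$. So
  $\LL^+ S_s g$ has mass zero, and since it is Maxwellian in $v$ it
  satisfies $\|\LL^+ S_s g\|_H \leq (1 + d/2) e^{-s} \|g\|_{\TV}$.
  Taking $\lambda \leq 1/2$, as we may, we conclude that
  \[
    \|\PP_t g\|_{\TV}
    \leq \Big( e^{-t} + C \int_0^t e^{-\lambda(t-s)} e^{-s} \dd s \Big)
    \|g\|_{\TV}
    \leq (1 + 2C) e^{-\lambda t} \|g\|_{\TV}. \qedhere
  \]
\end{proof}

\subsection{On the whole space with a confining potential}

One computation covers both strong and weak potentials.

\begin{lem}[Lyapunov condition]
  \label{lem:Lyap}
  Assume \eqref{eq:conf} and one of the following:
  \begin{enumerate}
  \item[(a)] $1 < p \leq \gamma + 2$ and $q := 1 + (p-1)/(\gamma+1)$;
  \item[(b)] $\LL$ is the operator \eqref{eq:BGK}, $0 < p < 2$ and
    $q := 2$.
  \end{enumerate}
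  Let $\psi(x) := \ap{x}^q$. For small $\eta > 0$, the function
  \[ V := H + \eta \, (\psi + v \cdot \nabla\psi) \]
  lies between two positive multiples of $H + \ap{x}^q$, and satisfies
  the assumptions of Lemma \ref{lem:decay} with
  $a := (p+q-2)/\max\{p,q\}$.
\end{lem}

\begin{proof}
  In both cases $1 < q \leq 2$ and $0 < a \leq 1$. From
  $\nabla\psi = q \ap{x}^{q-2} x$ we get $\nabla^2\psi \leq 2I$ and
  $|\nabla\psi| \leq 2\ap{x}^{q-1} \leq 2\sqrt{\psi}$. Hence
  $|v \cdot \nabla\psi| \leq \psi/2 + 2|v|^2$. For $\eta \leq 1/8$ this
  shows that $V \geq 1$ and that $V$ is comparable to $H + \psi$.
  Since transport conserves $H$,
  \[
    \UU V = \tfrac12 \LL^* |v|^2 + \eta \, \nabla^2\psi(v,v)
    - \eta \, \nabla\psi \cdot \nabla\Phi
    + \eta \, \nabla\psi \cdot (v + \LL^* v).
  \]
  Put $G := \ap{x}^{q-2} (\ap{x}^p + \Phi)$ and
  $\gamma_0 := \min\{\gamma_1, \gamma_2\}$. By \eqref{eq:conf},
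  $\nabla\psi \cdot \nabla\Phi \geq \gamma_0 G - 2A$. The last term of
  $\UU V$ vanishes in case (b). In case (a) we have
  $(q-1)(\gamma+2) = p+q-2$, so Lemma \ref{lem:moments} and Young's
  inequality bound that term by
  \[
    C \eta \ap{x}^{q-1} \ap{v}^{\gamma+1}
    \leq \frac{c_0}{4} \ap{v}^{\gamma+2} + C' \eta^{\gamma+2} G,
  \]
  with $C'$ independent of $\eta$. In either case, by Lemma
  \ref{lem:moments},
  \[
    \UU V \leq C - \Big( \frac{c_0}{4} - 2\eta \Big) \ap{v}^{\gamma+2}
    - \eta \, (\gamma_0 - C' \eta^{\gamma+1}) \, G.
  \]
  Fix $\eta$ so small that both brackets are positive. It remains to
  check that $V^a \leq C (\ap{v}^2 + G)$. With $\ell := \max\{p,q\}$ we
  have $V \leq C (\ap{v}^2 + \ap{x}^\ell + \Phi)$. The claim follows,
  since $y \mapsto y^a$ is subadditive and
  \[
    (\ap{x}^\ell + \Phi)^a
    \leq (\ap{x}^\ell + \Phi) \ap{x}^{\ell(a-1)}
    = \ap{x}^{q-2} \big( \ap{x}^p + \ap{x}^{p-\ell} \Phi \big)
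    \leq G. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:confining}]
  For $p = \gamma + 2$, case (a) of Lemma \ref{lem:Lyap} has $q = 2$
  and $a = 1$, and $V$ is comparable to $H + |x|^2$. Apply Lemma
  \ref{lem:decay}.
\end{proof}

\subsection{Subgeometric convergence}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
  For (i), case (b) of Lemma \ref{lem:Lyap} has $a = \beta$, and $V$
  is comparable to $H + |x|^2$. For (ii), case (a) has
  $q = 1 + \beta/(1+\gamma) \leq p$, so $V$ is comparable to $H$ by
  \eqref{eq:growth}. Here $q < 2$ and
  \[
    \frac{1}{1-a} = \frac{p}{2-q}
    = \frac{(1+\beta)(1+\gamma)}{1+\gamma-\beta}.
  \]
  In both cases Lemma \ref{lem:decay} completes the proof.
\end{proof}

\end{document}
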